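# Stationary Symmetric α-Stable Random Fields with Thin Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the spectrum of a stationary symmetric $\alpha$-stable random field on $\mathbb Z^d$, $0<\alpha<2$, controls its extreme values. If the spectrum can be covered by $O(n^k)$ balls of radius $1/n$, then the maximum over a box of side $n$, divided by $n^{k/\alpha}$, always converges in law. The limit is nonzero if and only if $k$ is an integer and the field has a component built from moving averages on locally compact abelian groups of dimension $k$. We identify the limit, which need not be Fréchet. For solutions of linear recurrences, a lack of group structure lowers the rate by a power of $n$. We also prove that the spectral measures of an infinite ergodic measure preserving action vanish on every real analytic manifold containing no line segment.

*AMS subject classifications.* Primary 60G60; secondary 60G52, 60G70, 37A40.

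*Keywords.* Random field, stable process, maxima, spectrum, eigenvalue group, conservative action.

## 1. Introduction

This paper is about the extreme values of stationary symmetric $\alpha$-stable ($S\alpha S$) random fields $\mathbf X=\{X_t\}_{t\in\mathbb Z^d}$ with $0<\alpha<2$. Put $B_n=\{0,\dots,n-1\}^d$ and
$$M_n=\max_{t\in B_n}|X_t|.$$
By Rosiński (1995, 2000), such a field is generated by a nonsingular $\mathbb Z^d$-action. Samorodnitsky (2004), for $d=1$, and Roy and Samorodnitsky (2008), for all $d$, proved that $M_n$ is of order $n^{d/\alpha}$ unless the action is conservative, in which case it is smaller.

Roy and Samorodnitsky also found a mechanism that produces a definite smaller rate. If a subgroup of rank $d-p$ acts trivially, then $n^{-p/\alpha}M_n$ converges to a Fréchet variable or to zero. This effective dimension $p$ was developed further by Roy (2010), Chakrabarty and Roy (2013) and Panigrahi, Roy and Xiao (2021). It gives no information on free actions. For those, limit theorems have been obtained under Markovian or similar assumptions; see Owada and Samorodnitsky (2015), Samorodnitsky and Wang (2019) and Chen and Samorodnitsky (2020).

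A subgroup acting trivially is a very special linear constraint on the field. We ask what an arbitrary linear constraint does to the maxima, and whether the appearance of groups and of an integer dimension is an accident of the method. Translation invariant linear constraints are recorded by the spectrum of the field, a closed subset of $\mathbb T^d$. We assume only that the spectrum can be covered by $O(n^k)$ balls of radius $1/n$, for some real $k>0$. Every field satisfies this with $k=d$, and the fields of effective dimension $p$ satisfy it with $k=p$.

Our main results, Theorems 4.3 and 4.5, say that $n^{-k/\alpha}M_n$ then converges in law, and that the limit vanishes unless the field contains moving averages on $k$-dimensional groups. Thus group structure, which was the hypothesis in the earlier work, is a consequence of attaining the rate that the spectrum allows. The limit is a functional of a Poisson family of affine subspaces. The cases $k=d$ and $k=p$ give back the two Fréchet-or-zero theorems of Roy and Samorodnitsky.

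Section 2 contains two rigidity statements for measure preserving actions. In Section 3 we introduce the spectrum and decompose the field. The maxima are studied in Section 4. In Section 5 we treat linear recurrences and show that curvature of the spectrum is an obstruction to ergodicity. Section 6 contains examples.

## 2. Rigidity of Measure Preserving Actions

We write $e(x)=e^{2\pi ix}$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. A *$j$-flat* is the image in $\mathbb T^d$ of a $j$-dimensional affine subspace. Let $\Omega=\mathbb R^{\mathbb Z^d}\setminus\{0\}$, with shifts $(T_tu)(s)=u(s+t)$. If $u\in\Omega$ grows at most polynomially, then $\hat u$ is the distribution on $\mathbb T^d$ with $u(t)=\langle \hat u,e(t\cdot\xi)\rangle$. Let $\Omega_F$ be the Borel set of those $u$ for which $\hat u$ is a finite complex measure.

For a measure preserving action $\{T_t\}$ and $g\in L^2$, the spectral measure $\sigma_g$ is defined by $\langle g\circ T_t,g\rangle=\int e(t\cdot\xi)\,d\sigma_g$. For a smooth function $a=\sum_t a_te(t\cdot\xi)$ we put $a(T)g=\sum_t a_t\,g\circ T_t$.

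Call a measure on $\Omega$ *elementary of dimension $j$* if it is the image of a Haar measure of a group $G$ under
$$x\mapsto\big(F(x+\iota t)\big)_{t\in\mathbb Z^d}.$$
Here $G=\mathbb R^a\times\mathbb Z^b\times G_0$ with $a+b=j$ and $G_0$ compact, metrizable and abelian. The map $\iota:\mathbb Z^d\to G$ is a homomorphism with dense range, and $F\in C_0(G)$ is real and nonzero. Let $\pi:G\to\mathbb R^a\times\mathbb Z^b\subset\mathbb R^j$ be the projection. It is proper, and $\pi\circ\iota$ extends to a linear map $A$ of $\mathbb R^d$ onto $\mathbb R^j$.

**Proposition 2.1.** *Let $m$ be a nonzero, shift invariant, ergodic measure on $\Omega_F$ with $\int u(0)^2\,dm<\infty$. Then $m$ is elementary of some dimension $j$. For $m$-a.e. $u$, the measure $\hat u$ is carried by countably many parallel $j$-flats and is absolutely continuous on each.*

The proof uses the Polish topology of the eigenvalue group (Moore and Schmidt (1980), Aaronson and Nadkarni (1987)), Weil's criterion for local compactness, and the construction of Mackey (1964) for pure point spectrum.

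*Proof.* **Step 1.** Since $\widehat{T_tu}=e(t\cdot\xi)\hat u$, the total variation measure $|\hat u|$ is shift invariant. By ergodicity it equals a fixed measure $\nu\ne0$ for a.e. $u$. Write $\hat u=h(u,\cdot)\nu$, with $h$ jointly measurable and unimodular. For $\nu$-a.e. $\xi$ we have
$$h(T_tu,\xi)=e(t\cdot\xi)h(u,\xi)\quad\text{for $m$-a.e. }u .$$
So $\nu$ is carried by the group $\Lambda\subset\mathbb T^d$ of eigenvalues of unimodular eigenfunctions.

Let $g(u)=u(0)$ and $\sigma=\sigma_g$. The identity
$$\int\Big|\int a\,d\hat u\Big|^2dm=\int|a|^2d\sigma$$
holds for trigonometric polynomials $a$. It extends to bounded Borel $a$ by bounded $(\sigma+\nu)$-a.e. approximation. Taking $a=1_Z\,e(t\cdot\xi)$ for all $t$, we see that $\sigma(Z)=0$ if and only if $\nu(Z)=0$. In particular $\sigma$ is carried by $\Lambda$.

**Step 2.** The unimodular eigenfunctions form a Polish group under convergence in measure with respect to a probability equivalent to $m$. By ergodicity, $\Lambda$ is the quotient of this group by the constants. So $\Lambda$ is a Polish group that injects continuously into $\mathbb T^d$, and by the Lusin–Souslin theorem its Borel sets are Borel in $\mathbb T^d$.

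If $h$ has eigenvalue $\xi$, then $\sigma_{hg}$ is the translate of $\sigma$ by $\xi$. Spectral measures depend continuously, in total variation, on the vector. Hence translation of $\sigma$ is norm continuous on $\Lambda$.

Choose a compact $L\subset\Lambda$ with $\sigma(L)>\frac23\sigma(\Lambda)$. For $\xi$ near $0$ we have $\sigma(L+\xi)>\frac13\sigma(\Lambda)$, so $\xi\in L-L$. Thus $\Lambda$ is locally compact. Norm continuity also shows that $\sigma$, and hence $\nu$, is absolutely continuous with respect to Haar measure on $\Lambda$.

A locally compact group that injects continuously into a Lie group is a Lie group. Therefore $\Lambda\cong\mathbb R^a\times\mathbb T^b\times\Delta$ with $\Delta$ countable and discrete. Its identity component is a $j$-flat with $j=a+b$. This proves the last assertion.

**Step 3.** Let $G$ be the dual group of $\Lambda$, and let $\iota t$ be the character $\xi\mapsto e(t\cdot\xi)$. The range of $\iota$ is dense because $\Lambda\to\mathbb T^d$ is injective. Select eigenfunctions $h_\xi(u)$, $\xi\in\Lambda$, in a jointly measurable way, and put
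$$q(u,u',\xi)=h_\xi(u)\overline{h_\xi(u')}.$$
Eigenfunctions are unique up to constants. So for a.e. $(u,u')$ we have
$$q(u,u',\xi+\eta)=q(u,u',\xi)\,q(u,u',\eta)\quad\text{for Haar-a.e. }(\xi,\eta),$$
$$h(u,\xi)=q(u,u',\xi)\,h(u',\xi)\quad\text{for $\nu$-a.e. }\xi .$$

Fix a typical $u'$. For a.e. $u$, the function $q(u,u',\cdot)$ defines a multiplicative functional on $L^1(\Lambda)$, so it agrees a.e. with a character $x(u)\in G$. The map $x$ is measurable and $x(T_tu)=x(u)+\iota t$. Let $F$ be the Fourier transform on $G$ of the absolutely continuous measure $\widehat{u'}$. Then $F\in C_0(G)$, and the second identity gives $u(t)=F(x(u)+\iota t)$. By density, $F$ is real.

The image of $m$ under $x$ is invariant under a dense subgroup and integrates $F^2$. It is therefore finite on some nonempty open set, and hence on all compact sets. So it is a Haar measure. ∎

The next statement will be used only in Section 5. Its proof adapts the strong constancy lemma of Allard (1986), in the form used by De Philippis and Rindler (2016). Let $e_1,\dots,e_d$ be the standard basis of $\mathbb Z^d$.

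**Proposition 2.2.** *Let $\{T_t\}$ be an ergodic measure preserving $\mathbb Z^d$-action on a $\sigma$-finite space with measure $m$. Suppose that $J=(J_{ij})$ is a $d\times d$ matrix of complex integrable functions such that*
$$\sum_j\big(J_{ij}\circ T_{e_j}-J_{ij}\big)=0,\qquad i=1,\dots,d, \tag{2.1}$$
*and that $\int J\,dm$ is invertible. Then $m$ is finite.*

*Proof.* We may assume $\int J\,dm=I$. Choose $p\ge0$ with $\int p\,dm=1$. By ergodicity and the Hahn–Banach theorem, coboundaries span a dense subspace of the integrable functions with integral zero. So the averages of $\Theta=pI-J$ over large cubes tend to zero in $L^1$. Replacing $p$ and $J$ by such averages, we may assume $\|\Theta\|_1\le\varepsilon$, for any prescribed $\varepsilon>0$.

With $\delta_j(\xi)=e(\xi_j)-1$, equation (2.1) reads $\delta_i(T)p=\sum_j\delta_j(T)\Theta_{ij}$. Fix a real even $\Phi\in C_c^\infty((-\frac12,\frac12)^d)$ equal to $1$ near $0$, and put $\Phi_R(\xi)=\Phi(R\xi)$ for integers $R\ge1$. Then
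$$q:=p-\Phi_R(T)p=\sum_{i,j}a_{ij}(T)\Theta_{ij},\qquad a_{ij}=(1-\Phi_R)\frac{\bar\delta_i\delta_j}{\sum_l|\delta_l|^2}.$$

The functions $a_{ij}$ are smooth, vanish for $|\xi|\le c/R$, and satisfy $|\partial^\beta a_{ij}|\le C_\beta|\xi|^{-|\beta|}$ uniformly in $R$. By the Calderón–Zygmund theorem (Stein (1993), Chapter I), the corresponding convolution operators on $\mathbb Z^d$ are uniformly of weak type $(1,1)$. Integration by parts bounds their kernels, for $|t|\ge R$, by $CR^{-d}(1+|t|/R)^{-d-1}$. The kernel of $\Phi_R$ obeys this bound for all $t$.

For an integrable $h$ put
$$h^*=R^{-d}\sum_t(1+|t|/R)^{-d-1}|h\circ T_t|,$$
so that $\|h^*\|_1\le C\|h\|_1$. Along an orbit, split $\Theta$ into its parts on $\{|t|\le2R\}$ and on the complement. The weak type bound for the first part and the kernel bound for the second give
$$\#\{|t|\le R:\ |q\circ T_t|>\lambda\}\le CR^d\min(1,\Theta^*/\lambda),\qquad\lambda>0 .$$
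Since $p\ge0$, the negative part of $q$ satisfies $q_-\circ T_t\le Cp^*$ for $|t|\le R$. Hence
$$R^{-d}\sum_{|t|\le R}q_-\circ T_t\le C\int_0^{Cp^*}(\Theta^*/\lambda)^{1/2}d\lambda\le C'(p^*\Theta^*)^{1/2}.$$
Integrating, and using $\int q\,dm=0$, we obtain $\|q\|_1\le C\sqrt\varepsilon$, with $C$ independent of $R$ and $\varepsilon$.

Suppose that $m$ is infinite. Then there are no nonzero invariant vectors in $L^2$, so $\Phi_R(T)\to0$ strongly on $L^2$. These operators are uniformly bounded on $L^1$. It follows that $\Phi_R(T)p\to0$ in $L^1(B)$ whenever $m(B)<\infty$. Thus $\int_Bp\,dm\le C\sqrt\varepsilon$ for all such $B$, which is impossible for small $\varepsilon$. ∎

## 3. The Spectrum of a Stable Random Field

Let $\mathbf X$ be a stationary $S\alpha S$ field. By Rosiński (2000) it has a full support representation
$$X_t\overset{d}{=}\int_Sf_t\,dM,\qquad f_t=c_t\Big(\frac{d\mu\circ\phi_t}{d\mu}\Big)^{1/\alpha}f\circ\phi_t .$$
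Here $M$ is a $S\alpha S$ random measure with control measure $\mu$, $\{\phi_t\}$ is a nonsingular action, and $\{c_t\}$ is a $\pm1$-valued cocycle. Let $m$ be the image of $\mu$ under $s\mapsto(f_t(s))_t$. We call the points of $\Omega$ *paths*, and say that $m$ *represents* $\mathbf X$. The form of $f_t$ gives
$$\int|u(0)|^\alpha dm<\infty,\qquad\int H(T_tu)\,dm=\int H(u)\,dm \tag{3.1}$$
for all measurable $H\ge0$ with $H(cu)=|c|^\alpha H(u)$, $c\in\mathbb R$. Property (3.1) passes to the restriction of $m$ to any Borel set invariant under shifts and nonzero scalar multiples.

We use the weights
$$w_n(t)=(1+|t|/n)^{-(2d+1)/\alpha},\qquad\text{which satisfy }\ w_n(s)w_n(t)\le w_n(s+t).$$
By (3.1), $uw_n\in\ell^\alpha\subset\ell^2$ for a.e. $u$. In particular, almost every path grows at most polynomially.

The *spectrum* $\operatorname{sp}\mathbf X$ is the smallest closed set containing $\operatorname{supp}\hat u$ for $m$-a.e. $u$. A stable integral vanishes if and only if its integrand does. So this is also the smallest closed set that a.s. supports the Fourier transform of the sample sequence $\mathbf X$, and it does not depend on the representation.

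If $\sum_sa_sX_{t+s}=0$ for a finitely supported $(a_s)$, then $\operatorname{sp}\mathbf X$ lies in the zero set of $\sum_sa_se(s\cdot\xi)$. If $\phi_s$ is the identity for all $s$ in a subgroup $K$ of rank $d-p$, then $X_{t+2s}=X_t$ for $s\in K$. In that case the spectrum lies in a finite union of $p$-dimensional tori.

Let $N(E,\delta)$ be the number of balls of radius $\delta$ needed to cover $E$, and let $E^\delta$ be the closed $\delta$-neighborhood of $E$. The next lemma is a weighted Bernstein inequality. The compactness argument in its second part is a familiar one; compare Senthil Raani (2014).

**Lemma 3.1.** *Let $E$ be closed and $N_n\ge N(E,1/n)$. There is $C_0=C_0(d,\alpha)$ such that, if $\operatorname{supp}\hat u\subset E$ and $uw_n\in\ell^\alpha$, then*
$$\|uw_n\|_\infty^2\le Q_n(u):=C_0n^{-d}N_n\|uw_n\|_2^2, \tag{3.2}$$
$$\|uw_n\|_\infty^\alpha\le C_0n^{-d}N_n\|uw_n\|_\alpha^\alpha . \tag{3.3}$$
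*If $\liminf_nQ_n(u)<\infty$, then $u\in\Omega_F$.*

*Proof.* Take a Schwartz function $\psi$ on $\mathbb R^d$ with $\psi(0)=1$ and Fourier transform supported in the unit ball. Fix $t_0$ and put $v(t)=u(t)\psi((t-t_0)/n)$. Then $\hat v$ is supported in $E^{1/n}$, which has measure at most $Cn^{-d}N_n$. So
$$|u(t_0)|\le\|\hat v\|_1\le C(n^{-d}N_n)^{1/2}\|v\|_2 .$$
Since $w_n(t_0)|v|\le C|u|w_n$, this gives (3.2). Inequality (3.3) follows from $\|\cdot\|_2^2\le\|\cdot\|_\infty^{2-\alpha}\|\cdot\|_\alpha^\alpha$.

For $t_0=0$ we have $\|\hat v\|_1\le CQ_n(u)^{1/2}$, and $\hat v\to\hat u$ as distributions when $n\to\infty$. The last claim follows by weak compactness. ∎

Let $\Omega'$ be a Borel set of bounded paths, invariant under shifts and nonzero scalar multiples. The *normalization* of $m|_{\Omega'}$ is the measure
$$m'(B)=\frac12\int_{\Omega'}\|u\|_\infty^\alpha\Big(1_B\big(u/\|u\|_\infty\big)+1_B\big(-u/\|u\|_\infty\big)\Big)\,dm .$$
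It represents the same field as $m|_{\Omega'}$ and is shift invariant by (3.1). It satisfies $\int u(0)^2dm'\le\int|u(0)|^\alpha dm'<\infty$.

**Theorem 3.2.** *Every stationary $S\alpha S$ field is represented by a measure*
$$m_0+\int_Ym_y\,\rho(dy), \tag{3.4}$$
*where $m_0$ satisfies (3.1) and $m_0(\Omega_F)=0$, and each $m_y$ is elementary. The data $(G_y,\iota_y,F_y)$ of $m_y$ satisfy $F_y\in L^\alpha(G_y)$ and $\|F_y\|_\infty=1$.*

*Proof.* Let $m_0$ be the restriction of $m$ to the complement of $\Omega_F$. Normalize $m|_{\Omega_F}$ and take its ergodic decomposition (Greschonig and Schmidt (2000)). Almost every component is carried by $\{\|u\|_\infty=1\}$ and integrates $|u(0)|^\alpha$, and hence also $u(0)^2$. Apply Proposition 2.1. ∎

The field represented by $m_y$ is the moving average $\int_{G_y}F_y(x+\iota_yt)\,M(dx)$. From now on $m$ denotes the measure (3.4).

## 4. Maxima of Fields with Thin Spectrum

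Following Samorodnitsky (2004), we first study the deterministic sequence
$$b_n^\alpha=\int\max_{t\in B_n}|u(t)|^\alpha\,dm,$$
which depends only on the law of the field. The following bound is an uncertainty principle in the spirit of Donoho and Stark (1989).

**Proposition 4.1.** *Let $m$ satisfy (3.1), let $\operatorname{supp}\hat u\subset E$ for a.e. $u$, and let $N_n\ge N(E,1/n)$. Then*
$$b_n^\alpha\le CN_n\int|u(0)|^\alpha\Big(\frac{u(0)^2}{Q_n(u)}\Big)^{1-\alpha/2}dm\le CN_n\int|u(0)|^\alpha dm, \tag{4.1}$$
*with $C=C(d,\alpha)$. If $Q_n\to\infty$ a.e., and in particular if $m(\Omega_F)=0$, then $b_n^\alpha=o(N_n)$.*

*Proof.* By (3.2),
$$\max_{B_n}|u|^\alpha\le CQ_n(u)^{\alpha/2}=CC_0n^{-d}N_n\sum_tw_n(t)^2u(t)^2Q_n(u)^{\alpha/2-1}.$$
Each term is homogeneous of degree $\alpha$. By (3.1), we may replace $u$ by $T_{-t}u$ in the integral of the $t$-th term. Since $Q_n(T_{-t}u)\ge w_n(t)^2Q_n(u)$ and $\alpha<2$, that integral is at most
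$$w_n(t)^\alpha\int u(0)^2Q_n(u)^{\alpha/2-1}dm .$$
Now $\sum_tw_n(t)^\alpha\le Cn^d$ and $u(0)^2\le Q_n(u)$, which gives (4.1). The last statement follows from dominated convergence and Lemma 3.1. ∎

In the rest of this section we assume that, for some real $k\in(0,d]$,
$$N(\operatorname{sp}\mathbf X,1/n)=O(n^k), \tag{4.2}$$
and we take $N_n$ to be a constant multiple of $n^k$. The paths of almost every $m_y$ have Fourier support in $\operatorname{sp}\mathbf X$, so Proposition 4.1 applies to $m_y$.

**Lemma 4.2.** *Let $m_y$ be such a component, of dimension $j$ and with data $(G,\iota,F)$. Then $j\le k$. If $j<k$, its sequence satisfies $b_n^\alpha=o(n^k)$. If $j=k$, then, with $Z=-A[0,1]^d$,*
$$n^{-k}\int_G\Big|\max_{t\in B_n}|F(x+\iota t)|^\alpha-1_{nZ}(\pi x)\Big|\,dx\to0. \tag{4.3}$$
*Consequently $n^{-k}b_n^\alpha\to\kappa_y\in(0,\infty)$ in this case.*

*Proof.* If $j=0$, then $G$ is compact and $b_n$ is bounded. Let $j\ge1$. We use the following fact.

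(S) *For every nonempty open $O\subset G$ there is $R$ such that, whenever $\pi x+Az=0$ with $z\in\mathbb R^d$, some $t\in\mathbb Z^d$ with $|t-z|\le R$ has $x+\iota t\in O$.*

Indeed, if $t_0$ is a lattice point nearest to $z$, then $x+\iota t_0$ lies in a fixed compact set. That set is covered by finitely many of the sets $O-\iota t$.

For a convex body $Z'\subset\mathbb R^j$, the Haar measure of $\pi^{-1}(nZ')$ is asymptotic to $c_Gn^j\operatorname{Leb}(Z')$, with $c_G>0$. Fix a small $\varepsilon>0$. By (S), for large $n$,
$$\max_{B_n}|F(x+\iota t)|\ge1-\varepsilon\quad\text{whenever }\pi x\in-nA[\varepsilon,1-\varepsilon]^d. \tag{4.4}$$
So $b_n^\alpha\ge cn^j$, and (4.1) gives $j\le k$.

For fixed $x$, the set $\{z:\pi x+Az=0\}$ is an affine subspace of dimension $d-j$. By (S), for large $n$ there are at least $cn^{d-j}$ points $|t|\le n$ with $|F(x+\iota t)|>1/2$. Hence $Q_n\ge cn^{k-j}$, and Proposition 4.1 settles the case $j<k$.

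Let $j=k$, and let $U_n$ be the set of $x$ with $\pi x\notin-nA[-\varepsilon,1+\varepsilon]^d$. In view of (4.4) and $|F|\le1$, it is enough to show that, for each $\varepsilon$,
$$\int_{U_n}\max_{B_n}|F(x+\iota t)|^\alpha dx=o(n^k).$$
Fix $\delta\in(0,1)$ and put $\ell=\lceil\delta n\rceil$. Cover $B_n$ by $O(\delta^{-d})$ balls of radius $\ell$ with centers $t_i\in B_n$. By (3.3), the last integral is at most
$$C\ell^{k-d}\sum_i\sum_tw_\ell(t-t_i)^\alpha\int_{U_n}|F(x+\iota t)|^\alpha dx .$$
If $t\in n[-\varepsilon/2,1+\varepsilon/2]^d$ and $x\in U_n$, then $|\pi(x+\iota t)|\ge c\varepsilon n$, because $A$ is onto. As $F\in L^\alpha(G)$, these $t$ contribute $o(n^k)$. The other $t$ satisfy $|t-t_i|\ge\varepsilon n/2$, and contribute at most $C\ell^k\delta^{-d}(\delta/\varepsilon)^{d+1}\le C_\varepsilon\delta n^k$. Let $n\to\infty$ and then $\delta\to0$. ∎

Let $Y_k$ be the set of $y$ for which $m_y$ has dimension $k$. By the lemma, this is the set where $n^{-k}b_n^\alpha$, computed for $m_y$, has a positive limit. So $Y_k$ and $\kappa_y$ are measurable.

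**Theorem 4.3.** *Under (4.2),*
$$\lim_{n\to\infty}n^{-k}b_n^\alpha=\gamma_X:=\int_{Y_k}\kappa_y\,\rho(dy)<\infty .$$
*If $\gamma_X>0$, then $k$ is an integer, and $\operatorname{sp}\mathbf X$ meets some $k$-flat in a set of positive $k$-dimensional measure.*

*Proof.* The measure $m_0$ contributes $o(n^k)$ by Proposition 4.1. For the components use Lemma 4.2 and dominated convergence, with the bound $C\int|u(0)|^\alpha dm_y$ from (4.1). The last statement follows from Proposition 2.1. ∎

We turn to $M_n$. Let $C_\alpha$ be the stable tail constant, (1.2.9) in Samorodnitsky and Taqqu (1994). In law, $X_t$ is the symmetric sum of $ru(t)$ over the points $(r,u)$ of a Poisson process on $(\mathbb R\setminus\{0\})\times\Omega$ with intensity
$$\tfrac12\alpha C_\alpha|r|^{-\alpha-1}dr\,m(du).$$

**Lemma 4.4.** *Fix $\theta,\varepsilon>0$ and put $a_n=n^{\theta/\alpha}$. Call a point large if $|r|\max_{B_n}|u|>\varepsilon a_n$. The number of large points is Poisson with mean $C_\alpha\varepsilon^{-\alpha}n^{-\theta}b_n^\alpha$. The sum $\mathbf X'$ over the other points satisfies*
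$$P\Big(\max_{B_n}|X'_t|>(d+1)\theta^{-1}\varepsilon a_n\Big)\to0 .$$
*In particular, $b_n^\alpha=O(n^\theta)$ implies $M_n=O_P(n^{\theta/\alpha})$.*

*Proof.* The mean is found by integrating in $r$. Choose $s$ with $e^{s\varepsilon a_n}=n^\theta$. For $|z|\le\varepsilon a_n$ we have $\cosh(sz)-1\le n^\theta(z/\varepsilon a_n)^2$. So for $t\in B_n$,
$$\log Ee^{sX'_t}\le Cn^\theta(\varepsilon a_n)^{-2}(\varepsilon a_n)^{2-\alpha}=C\varepsilon^{-\alpha}.$$
Chernoff's bound and a union bound show that the probability in question is $O(n^{-1})$. For the last statement take $\varepsilon$ large. ∎

To describe the limit, let $(r_i,y_i)$ be a Poisson process on $(\mathbb R\setminus\{0\})\times Y_k$ with intensity $\frac12\alpha C_\alpha|r|^{-\alpha-1}dr\,\kappa_y\rho(dy)$. Write $G_i,\iota_i,F_i,\pi_i,A_i$ for the data of $m_{y_i}$. Given these points, choose independently

- $\zeta_i$ uniformly distributed on $Z_i=-A_i[0,1]^d$, and
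- $x_i$ Haar distributed on the Bohr compactification $bG_i$.

The affine subspace $H_i=\{z\in\mathbb R^d:\zeta_i+A_iz=0\}$ has codimension $k$ and meets the unit cube.

Call a nonempty finite set $I$ *transversal* if $A_I=(A_i)_{i\in I}$ maps $\mathbb R^d$ onto $\mathbb R^{k|I|}$. The $\zeta_i$ have densities, so almost surely the configuration is *generic*, in the following sense. The set $H_I=\bigcap_{i\in I}H_i$ is empty unless $I$ is transversal, and if it meets the closed unit cube then it meets the open one.

For transversal $I$, the function
$$S_I=\sup_{t\in\mathbb Z^d}\Big|\sum_{i\in I}r_iF_i(x_i+\iota_it)\Big|$$
is continuous on $\prod_{i\in I}G_i$. It is invariant under the closure of $\{(\iota_it)_{i\in I}:t\in\mathbb Z^d\}$, which is cocompact by transversality. So $S_I$ extends continuously to $\prod_{i\in I}bG_i$, and we evaluate it at the random points $x_i$. Let $Z_\alpha$ be a standard Fréchet variable: $P(Z_\alpha\le z)=e^{-z^{-\alpha}}$, $z>0$.

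**Theorem 4.5.** *Let $\mathbf X$ be a stationary $S\alpha S$ field, $0<\alpha<2$, satisfying (4.2).*

1. *If $\gamma_X=0$, then $n^{-k/\alpha}M_n\to0$ in probability. This is always the case when $k$ is not an integer.*
2. *If $\gamma_X>0$, then*
$$n^{-k/\alpha}M_n\Rightarrow W:=\sup\{S_I:\ H_I\cap[0,1]^d\ne\emptyset\},\qquad 0<W<\infty\ \text{ a.s.}$$
3. *If $2k>d$, or if all $A_y$, $y\in Y_k$, have the same kernel, then $W\overset d=(C_\alpha\gamma_X)^{1/\alpha}Z_\alpha$.*

*Proof.* Part 1 follows from Lemma 4.4 with $\theta=k$ and $\varepsilon\to0$. Let $\gamma_X>0$.

We have $S_{\{i\}}=|r_i|$, and transversal sets have at most $d/k$ elements. Hence
$$\max_i|r_i|\le W\le(d/k)\max_i|r_i|,\qquad\max_i|r_i|\overset d=(C_\alpha\gamma_X)^{1/\alpha}Z_\alpha .$$
Under either assumption of part 3, only singletons are transversal. This proves part 3.

Let $W_\varepsilon$ be defined like $W$ from the points with $|r_i|>\varepsilon$. Then $W_\varepsilon\uparrow W$ as $\varepsilon\downarrow0$. By Lemma 4.4, it suffices to show that the maximum over $B_n$ of the absolute value of the sum of the large points, divided by $a_n=n^{k/\alpha}$, converges in law to $W_\varepsilon$.

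**Step 1.** With probability tending to one, $m_0$ produces no large point. By Theorem 4.3 and its proof, the intensity of the labels $y$ of the large points converges in total variation to $C_\alpha\varepsilon^{-\alpha}\kappa_y\rho(dy)$ on $Y_k$. So we may condition on the number $J$ of large points and on labels $y_1,\dots,y_J\in Y_k$. The conditional laws for finite $n$ are measurable in the labels, and hence so are their limits. No measurable choice of the groups $G_y$ is needed.

By (4.3), up to an error vanishing in total variation, the large points are then $(a_nr_i,x_i^{(n)})$. Here the $r_i$ have density proportional to $|r|^{-\alpha-1}$ on $|r|>\varepsilon$, the $x_i^{(n)}$ are uniform on $\pi_i^{-1}(nZ_i)$, and all these variables are independent.

Put $\zeta_i^{(n)}=\pi_ix_i^{(n)}/n$. The law of $x_i^{(n)}$ is asymptotically invariant under translations of $G_i$. So for continuous $\varphi$ and a nontrivial character $\chi$ of $G_i$ we have $E\varphi(\zeta_i^{(n)})\chi(x_i^{(n)})\to0$. Therefore $(\zeta_i^{(n)},x_i^{(n)})$ converges in law on $Z_i\times bG_i$ to $(\zeta_i,x_i)$.

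**Step 2.** By the extended continuous mapping theorem, it remains to prove a deterministic statement. Suppose that the $r_i=r_i^{(n)}$ stay bounded and that $\zeta^{(n)}$ converges to a generic $\zeta$. Let $\mathcal I$ be the family of those $I$ for which $H_I$ meets the cube. This family is locally constant near a generic $\zeta$. We claim that
$$\max_{t\in B_n}\Big|\sum_{i\le J}r_iF_i(x_i^{(n)}+\iota_it)\Big|-\max_{I\in\mathcal I}S_I(x^{(n)})\to0. \tag{4.5}$$

Given $\eta>0$, choose $R$ such that $|F_i(x)|<\eta$ when $|\pi_ix|>R$. For $t\in B_n$ let $I(t)=\{i:|\pi_ix_i^{(n)}+A_it|\le R\}$. By compactness of the cube, for large $n$ every nonempty $I(t)$ belongs to $\mathcal I$. So the first maximum in (4.5) exceeds the second by at most $\eta\sum_i|r_i|$.

Conversely, let $I\in\mathcal I$. Each $H_l$ with $l\notin I$ either misses $H_I$ or meets it in codimension $k$. So there is $z\in H_I\cap(0,1)^d$ lying on no other $H_l$. Choose $z_n\to z$ with $\zeta_i^{(n)}+A_iz_n=0$ for $i\in I$, and let $t_n$ be a lattice point nearest to $nz_n$.

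The points $(x_i^{(n)}+\iota_it_n)_{i\in I}$ stay in a compact set. By Dini's theorem, the supremum defining $S_I$ is attained there within $\eta$ on a fixed finite set of $t$. So some $t$ at bounded distance from $t_n$ satisfies
$$\Big|\sum_{i\in I}r_iF_i(x_i^{(n)}+\iota_it)\Big|\ge S_I(x^{(n)})-\eta .$$
For large $n$ this $t$ lies in $B_n$. The terms with $l\notin I$ tend to zero, because $|\pi_lx_l^{(n)}+A_lt|\to\infty$. This proves (4.5). ∎

**Remark 4.6.** For $k=d$, condition (4.2) is vacuous and part 3 applies. This gives the dichotomy in Theorem 4.3 of Roy and Samorodnitsky (2008).

If a subgroup $K$ of rank $d-p$ acts trivially, with $p\ge1$, take $k=p$. Each $F_y$ is invariant under $\iota_y(2K)$ and vanishes at infinity, so $A_y$ vanishes on $K$. For $y\in Y_p$ the kernel of $A_y$ is therefore the span of $K$. Part 3 applies again and gives the dichotomy in their Theorem 5.4.

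## 5. Connections with Geometry

Consider a finite system of linear recurrences with real coefficients,
$$\sum_sa_s^{(l)}X_{t+s}=0,\qquad t\in\mathbb Z^d,\quad l=1,\dots,L. \tag{5.1}$$
Let $V\subset\mathbb T^d$ be the common zero set of the polynomials $P_l=\sum_sa_s^{(l)}e(s\cdot\xi)$. It is a compact real algebraic set, and we let $k$ be its dimension.

We use two standard facts on compact real algebraic sets (Bierstone and Milman (1988), Yomdin and Comte (2004)). One is the Łojasiewicz inequality. The other is that the part of a $q$-dimensional set inside a ball of radius $r$ can be covered by $O((r/\delta)^q)$ balls of radius $\delta\le r$. In particular, every stationary $S\alpha S$ solution of (5.1) satisfies (4.2).

**Theorem 5.1.** *Let $k\ge1$ and $0<\alpha<2$.*

1. *If $V$ contains a coset of a $k$-dimensional subtorus, then (5.1) has a stationary $S\alpha S$ solution with $\gamma_X>0$.*
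2. *Otherwise there is $c=c(V,\alpha)>0$ such that every stationary $S\alpha S$ solution satisfies $M_n=O_P(n^{(k-c)/\alpha})$.*

*Proof.* 1. Let the coset be $\xi_0+H$, and let $A:\mathbb Z^d\to\mathbb Z^k$ be a surjection whose kernel is the annihilator of $H$. On $\mathbb Z^k\times\mathbb T$ with Haar measure take
$$f_t(x,\vartheta)=1\{x+At=0\}\cos2\pi(\vartheta+\xi_0\cdot t).$$
The paths are Fourier transforms of measures carried by $\pm\xi_0+H\subset V$, so they solve (5.1). Also $b_n^\alpha\ge c\,\#A(B_n)\ge c'n^k$.

2. Let $\Sigma=\{(\xi_1,\xi_2,\xi_3)\in V^3:\xi_1+\xi_2-\xi_3\in V\}$. We claim that $\dim\Sigma<3k$. If not, $\Sigma$ contains a product $U_1\times U_2\times U_3$ of $k$-dimensional submanifolds. On it, the map $\xi_1+\xi_2-\xi_3$ has rank at most $k$. So the tangent spaces of $U_1$ and $U_2$ all coincide, and $V$ contains an open piece of a $k$-flat. By analyticity $V$ contains the whole flat and its closure. That closure is a coset of a subtorus, necessarily of dimension $k$, contrary to assumption.

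Put $\delta=1/n$ and $\lambda=n^{k-d}$. Let $\Psi$ be the sequence of Fourier coefficients of the indicator of $V^\delta$. Then $\|\Psi\|_2^2\le C\lambda$, and $\|\Psi\|_4^4$ is the measure of the set of triples in $(V^\delta)^3$ with $\xi_1+\xi_2-\xi_3\in V^\delta$.

Such a triple is within $C\delta$ of a point of $V^3$ at which $\sum_l|P_l(\xi_1+\xi_2-\xi_3)|^2\le C\delta^2$. By the Łojasiewicz inequality, that point is within $C\delta^\beta$ of $\Sigma$, for some fixed $\beta\in(0,1]$. Cover $\Sigma$ by $O(\delta^{-\beta(3k-1)})$ balls of radius $C\delta^\beta$. Cover the part of $V^3$ near each of them by $O(\delta^{-3k(1-\beta)})$ balls of radius $\delta$. This gives
$$\|\Psi\|_4^4\le C\lambda^3n^{-\beta}.$$

Let $p=\max(\alpha,4/3)$, so that the conjugate exponent $p'$ lies in $(2,4]$. Interpolation gives $\|\Psi\|_{p'}^p\le C\lambda n^{-c}$ for some $c\in(0,k)$. The sequence $v$ in the proof of Lemma 3.1 satisfies $v=v*\Psi$. By Hölder's inequality,
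$$\|uw_n\|_\infty^p\le C\lambda n^{-c}\|uw_n\|_p^p\le C\lambda n^{-c}\|uw_n\|_\infty^{p-\alpha}\|uw_n\|_\alpha^\alpha .$$
Divide by $\|uw_n\|_\infty^{p-\alpha}$ and integrate, using (3.1). We get $b_n^\alpha=O(n^{k-c})$, and Lemma 4.4 applies. ∎

Curvature also restricts the ergodic properties of a field. A measure preserving action is *null* if it has no invariant set of finite positive measure. E. Roy (2009) showed that the spectral measures of a null $\mathbb Z$-action are singular to Foiaş–Strătilă measures; see also Parreau (2023). The next theorem gives a geometric obstruction in higher dimensions.

**Theorem 5.2.** *Let $\{T_t\}$ be a null $\mathbb Z^d$-action on a standard $\sigma$-finite space. Let $V$ be a connected real analytic submanifold of $\mathbb T^d$, or a closed real analytic subset, containing no line segment. Then $\sigma_g(V)=0$ for every $g\in L^2$.*

*Proof.* Almost every ergodic component of a null action has infinite measure, so we may assume that the action is ergodic and infinite. An analytic set is a countable union of connected analytic submanifolds. So we may assume that $V$ is such a submanifold, and use induction on $\dim V$. Points have spectral measure zero, because an $L^2$ eigenfunction has invariant modulus.

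Suppose $\sigma_g(V)>0$. For $v\ne0$, let $V_v$ be the analytic set of points at which $v$ is tangent to $V$. It is a proper subset, since otherwise the integral curves of $v$ would be segments in $V$. By induction, $\sigma_g(V_v)=0$.

It follows that the normal vectors to $V$ at points of the support of $\sigma_g|_V$ span $\mathbb R^d$. Choose points $\xi^1,\dots,\xi^d\in V$ of this support and linearly independent normals $n^1,\dots,n^d$ at them. Near $\xi^i$ take a smooth real function $P_i$ that vanishes on $V$ and has $\nabla P_i(\xi^i)=n^i$. Let $g_i$ be the spectral projection of $g$ on $V\cap O_i$, scaled to norm one, where $O_i$ is a small cube around $\xi^i$.

For a smooth function $Q(\xi,\eta)=\sum_{s,t}q_{s,t}\,e(s\cdot\xi-t\cdot\eta)$ on $\mathbb T^d\times\mathbb T^d$, define
$$\mathcal B_i(Q)=\sum_{s,t}q_{s,t}\,(g_i\circ T_s)\,\overline{(g_i\circ T_t)}\in L^1 .$$
Then
$$\mathcal B_i(Q)\circ T_{e_j}=\mathcal B_i\big(e(\xi_j-\eta_j)Q\big),\qquad\int\mathcal B_i(Q)\,dm=\int Q(\xi,\xi)\,d\sigma_{g_i}.$$
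Let $\chi_i$ be a real smooth cutoff equal to $1$ on $O_i$ and supported in a slightly larger cube. Put
$$Q_{ij}=\chi_i(\xi)\chi_i(\eta)\,\frac{\xi_j-\eta_j}{e(\xi_j-\eta_j)-1}\int_0^1\partial_jP_i\big(\eta+\tau(\xi-\eta)\big)\,d\tau,\qquad J_{ij}=\mathcal B_i(Q_{ij}).$$
These functions $Q_{ij}$ are smooth, and
$$\sum_j\big(e(\xi_j-\eta_j)-1\big)Q_{ij}=(\chi_iP_i)(\xi)\chi_i(\eta)-\chi_i(\xi)(\chi_iP_i)(\eta).$$
Since $(\chi_iP_i)(T)g_i=0$, the matrix $J$ satisfies (2.1). Moreover,
$$\int J_{ij}\,dm=\frac1{2\pi\sqrt{-1}}\int\partial_jP_i\,d\sigma_{g_i}.$$
For small cubes the integral on the right is close to $n^i_j$, so $\int J\,dm$ is invertible. Proposition 2.2 now shows that the measure is finite, a contradiction. ∎

We recall that the Lévy measure of an ergodic stationary infinitely divisible field is null under the shifts, and that a $S\alpha S$ field generated by a null action is ergodic. See Wang, Roy and Stoev (2013) and Avraham-Re'em and Roy (2026).

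**Corollary 5.3.** *Let $V=-V$ be a closed real analytic subset of $\mathbb T^d$, and let $0<\alpha<2$. The following are equivalent.*

1. *$V$ contains no line segment.*
2. *No nonzero ergodic $S\alpha S$ field with $\sup_t|f_t(s)|<\infty$ a.e. has spectrum in $V$.*

*If they hold, then every ergodic infinitely divisible field of finite variance with spectral measure carried by $V$ is Gaussian. Furthermore, for every ergodic $S\alpha S$ field, the spectral measure of each centered square integrable function of the field vanishes on $V$.*

*Proof.* Assume statement 1, and take a field as in statement 2. Let $m'$ be the normalization of its representing measure. An invariant set $B$ of finite positive $m'$-measure would give the invariant set $\{ru:|r|>1,\ u\in B\}$ of finite positive Lévy measure. So $m'$ is null. The function $u(0)\in L^2(m')$ has spectral measure carried by $V$, and it vanishes by Theorem 5.2. Hence the field is zero.

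Conversely, suppose $V$ contains a segment $\xi_0+[-1,1]v$ with $v\ne0$. Take a real nonzero Schwartz function $F$ with $\hat F$ supported in $[-1,1]$, and put
$$f_t(x,\vartheta)=F(x+v\cdot t)\cos2\pi(\vartheta+\xi_0\cdot t)\quad\text{on }\mathbb R\times\mathbb T .$$
The action is null, the paths are bounded, and the spectrum lies in $V$.

For an infinitely divisible field of finite variance, the spectral measure of $u(0)$ under the Lévy measure is dominated by that of the field. By Theorem 5.2, the Lévy measure is zero.

Finally, a centered square integrable function of a $S\alpha S$ field lies in the sum of the Poisson chaoses of positive order over its Lévy measure. The $n$-th chaos embeds equivariantly in $L^2$ of the $n$-fold product action. That action is null, because an invariant set of finite positive measure would project to a nonzero invariant integrable function. Apply Theorem 5.2 to each chaos. ∎

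**Remark 5.4.** We do not know whether the boundedness assumption in statement 2 can be removed. Also, when $\gamma_X=0$, our theorems give upper bounds on $M_n$ and not its exact order. Example 6.4 shows that under (4.2) alone the bound cannot be improved.

## 6. Examples

The first example is a band limited version of Example 6.3 of Roy and Samorodnitsky (2008).

**Example 6.1.** Let $F$ be a real nonzero Schwartz function with $\hat F$ compactly supported, and let
$$X_{(i,j)}=\int_{\mathbb R}F(x+i+j\sqrt2)\,M(dx),$$
with Lebesgue control measure. The action is free, so its group theoretic dimension is $2$. The spectrum lies in a segment, so (4.2) holds with $k=1$. Theorem 4.5 gives
$$n^{-1/\alpha}M_n\Rightarrow\big((1+\sqrt2)C_\alpha\big)^{1/\alpha}\|F\|_\infty Z_\alpha .$$

**Example 6.2.** Let $X_{(i,j)}=Y_i+Y'_j$, where all the $Y_i$ and $Y'_j$ are independent standard $S\alpha S$ variables. The spectrum consists of two circles, so $k=1$, and transversal pairs occur. One checks directly that
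$$n^{-1/\alpha}M_n\Rightarrow(C_\alpha/2)^{1/\alpha}\max\big(Z^{(1)}+Z^{(2)},\,Z^{(3)}+Z^{(4)}\big),$$
where the $Z^{(l)}$ are independent copies of $Z_\alpha$. The maximum on the right is tail equivalent to $\max_lZ^{(l)}$ and a.s. larger, so it is not Fréchet. Thus part 3 of Theorem 4.5 needs its hypotheses.

**Example 6.3.** Consider the discrete Helmholtz equation on $\mathbb Z^2$,
$$X_{t+e_1}+X_{t-e_1}+X_{t+e_2}+X_{t-e_2}=\lambda X_t,\qquad|\lambda|<4 .$$
Here $V$ is the curve $\cos2\pi\xi_1+\cos2\pi\xi_2=\lambda/2$. For $\lambda=0$, the field $(-1)^iY_{i+j}$ is an ergodic solution whose maxima are of order $n^{1/\alpha}$.

For $\lambda\ne0$ the curve contains no segment. Indeed, a segment would extend to a whole line in $V$. That line cannot be parallel to an axis, and averaging the equation along it gives $\lambda=0$. So every stationary $S\alpha S$ solution has $M_n=O_P(n^{(1-c)/\alpha})$, and every ergodic infinitely divisible solution of finite variance is Gaussian.

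**Example 6.4.** Let $d=1$ and $0<k<1$, and let $\varepsilon_n\to0$. We construct a field satisfying (4.2) with $b_n^\alpha\ge\varepsilon_nn^k$ for infinitely many $n$.

Choose increasing integers $n_j$ with $\varepsilon_{n_j}\le8^{-j}$ and $l_j:=\lfloor2^{-j}n_j^k\rfloor\ge j$. With a real $\psi$ as in Lemma 3.1, put
$$p_j(t)=\sum_{i\in\mathbb Z}\psi\big((t+in_j)l_j/n_j\big).$$
This sequence has period $n_j$ and spectrum in $E_j=\{i/n_j:|i|\le l_j\}$. Also $p_j(0)\to1$, and the sum of $|p_j|^\alpha$ over a period is $O(n_j/l_j)$.

Let $\mathbf X$ be the sum of independent moving averages on $\mathbb Z/n_j\mathbb Z$, with kernels $p_j$ and with mass $2^{-j}l_j/n_j$ at each point. The series converges, and $b_{n_j}^\alpha\ge c4^{-j}n_j^k$ for large $j$.

The sets $E_j$ with $l_j/n_j\le\delta$ all lie in one ball of radius $\delta$. Each of the others needs at most
$$C\min\big(l_j,\ l_j/(n_j\delta)\big)\le C2^{-j}\delta^{-k}$$
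such balls. So (4.2) holds. Thus, for noninteger $k$, the exponent in Theorem 4.3 is the right one, although the rate $n^k$ itself is never attained.

## References

Aaronson, J. and Nadkarni, M. (1987). $L_\infty$ eigenvalues and $L_2$ spectra of non-singular transformations. *Proc. London Math. Soc.* **55**, 538–570.

Allard, W. K. (1986). An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. *Proc. Sympos. Pure Math.* **44**, 1–28.

Avraham-Re'em, N. and Roy, E. (2026). Ergodicity and weak mixing for group-indexed infinitely divisible stationary processes. arXiv:2601.17988.

Bierstone, E. and Milman, P. D. (1988). Semianalytic and subanalytic sets. *Publ. Math. IHÉS* **67**, 5–42.

Chakrabarty, A. and Roy, P. (2013). Group theoretic dimension of stationary symmetric $\alpha$-stable random fields. *J. Theoret. Probab.* **26**, 240–258.

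Chen, Z. and Samorodnitsky, G. (2020). Extreme value theory for long-range-dependent stable random fields. *J. Theoret. Probab.* **33**, 1894–1918.

De Philippis, G. and Rindler, F. (2016). On the structure of $\mathscr A$-free measures and applications. *Ann. of Math.* **184**, 1017–1039.

Donoho, D. L. and Stark, P. B. (1989). Uncertainty principles and signal recovery. *SIAM J. Appl. Math.* **49**, 906–931.

Greschonig, G. and Schmidt, K. (2000). Ergodic decomposition of quasi-invariant probability measures. *Colloq. Math.* **84/85**, 495–514.

Mackey, G. W. (1964). Ergodic transformation groups with a pure point spectrum. *Illinois J. Math.* **8**, 593–600.

Moore, C. C. and Schmidt, K. (1980). Coboundaries and homomorphisms for non-singular actions and a problem of H. Helson. *Proc. London Math. Soc.* **40**, 443–475.

Owada, T. and Samorodnitsky, G. (2015). Maxima of long memory stationary symmetric $\alpha$-stable processes, and self-similar processes with stationary max-increments. *Bernoulli* **21**, 1575–1599.

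Panigrahi, S., Roy, P. and Xiao, Y. (2021). Maximal moments and uniform modulus of continuity for stable random fields. *Stochastic Process. Appl.* **136**, 92–124.

Parreau, F. (2023). On the Foiaş and Strătilă theorem. arXiv:2312.07968.

Rosiński, J. (1995). On the structure of stationary stable processes. *Ann. Probab.* **23**, 1163–1187.

Rosiński, J. (2000). Decomposition of stationary $\alpha$-stable random fields. *Ann. Probab.* **28**, 1797–1813.

Roy, E. (2009). Poisson suspensions and infinite ergodic theory. *Ergodic Theory Dynam. Systems* **29**, 667–683.

Roy, P. (2010). Ergodic theory, abelian groups and point processes induced by stable random fields. *Ann. Probab.* **38**, 770–793.

Roy, P. and Samorodnitsky, G. (2008). Stationary symmetric $\alpha$-stable discrete parameter random fields. *J. Theoret. Probab.* **21**, 212–233.

Samorodnitsky, G. (2004). Extreme value theory, ergodic theory and the boundary between short memory and long memory for stationary stable processes. *Ann. Probab.* **32**, 1438–1468.

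Samorodnitsky, G. and Taqqu, M. S. (1994). *Stable Non-Gaussian Random Processes.* Chapman and Hall.

Samorodnitsky, G. and Wang, Y. (2019). Extremal theory for long range dependent infinitely divisible processes. *Ann. Probab.* **47**, 2529–2562.

Senthil Raani, K. S. (2014). $L^p$-integrability, dimensions of supports of Fourier transforms and applications. arXiv:1306.4494.

Stein, E. M. (1993). *Harmonic Analysis.* Princeton University Press.

Wang, Y., Roy, P. and Stoev, S. A. (2013). Ergodic properties of sum- and max-stable stationary random fields via null and positive group actions. *Ann. Probab.* **41**, 206–228.

Yomdin, Y. and Comte, G. (2004). *Tame Geometry with Application in Smooth Analysis.* Lecture Notes in Math. **1834**, Springer.
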